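# Belief propagation guided decimation finds satisfying assignments of random $k$-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belief propagation guided decimation (BPGD) assigns the variables of a formula one at a time, drawing each value from the marginal estimated by belief propagation. Coja-Oghlan (J. ACM, 2017) proved that it fails on random $k$-SAT once the density $\alpha=m/n$ exceeds a constant times $2^k/k$. To our knowledge, it was not known to succeed at any density that grows with $k$. We prove that it outputs a satisfying assignment with probability at least $1-1/k$ whenever $\alpha\le c\,2^k/k^2$, for an absolute constant $c>0$. This locates the threshold of the algorithm up to a factor $O(k)$.

The difficulty is that every decision may depend on the whole formula, through messages that need not converge. We adapt the separation into good and bad variables that Chen et al. use to sample satisfying assignments. We construct a sparse set of bad literals outside which the messages stay almost unbiased throughout the run. A contradiction then forces a small, nearly acyclic witness, and we count these witnesses.

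The method also gives success for $\alpha\le c\,2^k/k^3$ under every rule for selecting the next variable, including the "most biased variable" rule. If the messages are rounded to a fixed precision, it gives success at densities of order $2^k/k$.

## 1 Introduction

For integers $k\ge3$, $n$ and $m$, the random formula $\Phi=\Phi(k,n,m)$ has variables $x_1,\dots,x_n$ and $m$ clauses. Each clause consists of $k$ literals chosen independently and uniformly at random. We take $m=\lfloor\alpha n\rfloor$, where $k$ and the density $\alpha$ are fixed and $n\to\infty$. For large $k$, satisfying assignments exist up to density about $2^k\log2$ [11], and polynomial-time algorithms are known to find one up to density about $2^k(\log k)/k$ [6].

Some of the most effective heuristics for these formulae come from statistical physics [2, 16]. They estimate marginals by passing messages, fix a variable, simplify the formula and repeat. The basic algorithm of this kind is belief propagation guided decimation, in the randomised form studied by Montanari, Ricci-Tersenghi and Semerjian [18]. In experiments with $k=4$ it succeeds up to density $9.05$, against a conjectured satisfiability threshold of $9.93$. For large $k$, Ricci-Tersenghi and Semerjian [21] predicted a threshold of order $2^k/k$.

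The rigorous results on such algorithms for random $k$-SAT have been negative. Coja-Oghlan [7] showed that, for an absolute constant $\rho_0$ and $\rho_02^k/k\le\alpha\le2^k\log 2$, the success probability of BPGD is $e^{-\Omega(n)}$ for almost every formula. Hetterich [14] proved the analogue for survey propagation above $(1+o_k(1))2^k(\log k)/k$. Gamarnik and Sudan [13] proved failure on NAE-SAT when the number of iterations is bounded.

On the positive side, belief propagation gives correct marginals on the undecimated formula up to density about $2(\log k)/k$ [19], which tends to zero with $k$. The exact threshold of BPGD is known for random $k$-XORSAT [3], where the algorithm reduces to unit clause propagation. There is no such reduction for $k$-SAT, and it has remained open whether BPGD succeeds at densities exponential in $k$.

In this work we show that it does. To state the result, we recall the algorithm, which is `BPdec` of [7]. A *slot* of a CNF formula is an occurrence of a literal in a clause, and we say that the slot *holds* that literal. Let $\varphi(S,U)=S/(S+U)$, with $\varphi(0,0)=1/2$. Belief propagation starts from $F_0(e)=1/2$ for every slot $e$. For $i\ge0$ and a slot $e$ holding $\ell$, it computes
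$$\eta_i(e)=\prod_{e'}F_i(e'),\qquad P_i(\ell)=\prod_{e''\text{ holds }\ell}\bigl(1-\eta_i(e'')\bigr),\qquad F_{i+1}(e)=\varphi\bigl(P_i(\ell;e),P_i(\neg\ell)\bigr).$$
Here $e'$ ranges over the other slots in the clause of $e$, and $P_i(\ell;e)$ is $P_i(\ell)$ with the factor of $e$ omitted. After $\omega$ iterations, the estimated probability that $\ell$ is false is
$$q(\ell)=\varphi\bigl(P_\omega(\ell),P_\omega(\neg\ell)\bigr).$$

> **Algorithm 1 (BPGD).** Let $\Phi_0=\Phi$. For $t=1,\dots,n$:
> 1. Run $\omega$ iterations of belief propagation on $\Phi_{t-1}$.
> 2. Make $x_t$ false with probability $q(x_t)$, and true otherwise.
> 3. Obtain $\Phi_t$ by deleting the satisfied clauses and the false slots.

Logarithms are natural, and success probabilities are over both the formula and the choices of the algorithm.

**Theorem 1.** *There is an absolute constant $c>0$ such that the following holds for every $k\ge3$, every $\alpha\le c\,2^k/k^2$ and all sufficiently large $n$. For any $\omega\ge\log n$, BPGD outputs a satisfying assignment of $\Phi(k,n,\lfloor\alpha n\rfloor)$ with probability at least $1-1/k$.*

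Together with [7], this places the threshold of BPGD between $c\,2^k/k^2$ and $\rho_02^k/k$.

Implementations usually do not take the variables in a fixed order. They pick a variable that maximises $|q(x)-1/2|$, which works somewhat better in experiments [15]. The analysis of this rule is posed as an open problem in [7]. We obtain a success guarantee for it, and for every other rule.

**Definition 2 (selection rule).** A *selection rule* chooses the unassigned variable to be used in place of $x_t$ at step $t$. The choice may depend on $\Phi$, on the values assigned so far, and on independent random bits.

**Theorem 3.** *There is an absolute constant $c>0$ such that the following holds for every $k\ge3$, every $\alpha\le c\,2^k/k^3$ and all sufficiently large $n$. For any $\omega\ge\log n$ and any selection rule, BPGD outputs a satisfying assignment with probability at least $1-1/k$.*

Theorem 1 falls short of the predicted order $2^k/k$ by a factor of $k$. The loss comes from very weak messages early in the run, and it disappears if these are rounded away.

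**Definition 4 (precision).** For $\varepsilon\in(0,1]$, BPGD *with precision $\varepsilon$* rounds the log-odds $\log(S/U)$ of each value $\varphi(S,U)$ towards zero to a multiple of $\varepsilon$. The values $0$ and $1$ are left unchanged. Precision $\varepsilon=0$ means exact arithmetic.

**Theorem 5.** *There is an absolute constant $c>0$ such that the following holds for every $k\ge3$, every $\varepsilon\in[0,1]$, every $\alpha\le c\,(\varepsilon+1/k)2^k/k$ and all sufficiently large $n$. For any $\omega\ge\log n$, BPGD with precision $\varepsilon$ and the order $x_1,\dots,x_n$ outputs a satisfying assignment with probability at least $1-(\varepsilon+1/k)/10$.*

We do not prove success at density $\Omega(2^k/k)$ in exact arithmetic. The absolute row sums of the linearised message update are of order $k^2\alpha/2^k$, so going beyond Theorem 1 appears to need cancellation between positive and negative occurrences. Our proofs use no such cancellation.

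## 2 Proof outline

Our starting point is the sampling algorithm of Chen, Galanis, Goldberg, Guo, Herrera-Poyatos, Mani and Moitra [4], which builds on [17, 12]. They use a closure process to isolate a sparse set of bad variables. They then show that good variables have marginals close to $1/2$, provided that enough "control" variables in each clause remain unassigned. This bound survives adaptive choices, so a large connected set of clauses is unlikely to fail. A union bound is possible because connected sets of logarithmic size are nearly trees.

We apply this idea to the messages of belief propagation instead of the true marginals. The new obstacle is that BPGD assigns every variable, so none can be reserved as a control variable. We let the variables that come late in the order play that role for as long as they last. The bad set then has to depend on the random choices of the algorithm as well as on the formula.

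Several other ingredients have precedents. Setting aside the variables of nearly violated clauses goes back to Beck [1], and closure processes of this kind were used for Walksat in [8]. Our witnesses are relatives of the witness trees of Moser and Tardos [20], which were applied to random formulae in [5]. Tracing contradictions to cycles is familiar from 2-SAT [10] and from the analysis of unit clause propagation [9].

Throughout, we write
$$L=\lceil\log n\rceil,\qquad \Lambda=e^2k\alpha/2^k,$$
and we assume that $n$ is large and $\omega\ge L$. The abbreviation w.h.p. means with probability $1-o(1)$.

### 2.1 Contradictions and chains

Belief propagation detects the consequences of unit clauses. We use this to show that it can only be misled by a cycle.

**Definition 6 (implied, consistent, doomed).** In a CNF formula, a literal $\ell$ is *implied with depth at most $d+1$* if some clause has a slot holding $\ell$ and all its other slots hold negations of literals implied with depth at most $d$. No literal has depth $0$, so depth $1$ corresponds to a unit clause.

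The formula is *consistent* if it has no empty clause and no variable with both of its literals implied. A literal is *doomed after step $t$* if it was made false in one of the first $t$ steps, or if its negation is implied in $\Phi_t$.

**Definition 7 (chain, active).** A *chain* consists of distinct clauses $b_1,\dots,b_r$ of $\Phi$, where $r\ge1$, and *link variables* $y_0,\dots,y_r$. Each $b_i$ has two distinct *link slots*, on the variables $y_{i-1}$ and $y_i$. The chain is *open* if the link variables are distinct, and *closed* if they are distinct except that $y_r=y_0$.

The chain is *active at step $t$* if its link variables are unassigned before step $t$ and all its non-link slots hold literals that are doomed after step $t$.

**Lemma 8.** *For any precision and any selection rule, if BPGD fails, then some closed chain, or some open chain with $L$ clauses, is active at some step.*

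### 2.2 Bad literals and the messages of good literals

From now until Section 8, the variables are taken in the order $x_1,\dots,x_n$. We fix an absolute constant $s_0\ge5$ that is large enough that $\sum_{s>s_0}7e^{-s/50}\le1/2$ and, for all $s>s_0$,
$$7e^{-s/50}\le\frac1{2s},\qquad 24\sum_{j>s/10}2^{\,j-(4/3)^j}\le e^{-s/3}.\tag{1}$$
Let $A=3s_0+6$ and $\Gamma=e^{A+2}$. We assume that
$$\Gamma\Lambda\le(\varepsilon+1/k)/200,\tag{2}$$
which implies $\Gamma\Lambda\le1/100$. For $1\le s\le k$, set
$$\theta_s=\begin{cases}1&\text{if }s\le s_0,\\ \dfrac1{2k}+7e^{-s/50}&\text{if }s>s_0.\end{cases}$$
Then $\theta_s\le1/s$ for $s>s_0$, and $\sum_{s=1}^k\theta_s\le s_0+1$.

**Definition 9 (epoch, label, low).** The *epoch* of $x_i$, of its literals and of the slots holding them is $\lceil k(n+1-i)/n\rceil$. The algorithm passes through the epochs $k,k-1,\dots,1$, and at most $sn/k$ variables have epoch at most $s$.

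Each variable $x$ has an independent uniform *label* $\xi_x\in(0,1]$. We run BPGD by making $x$ false exactly when $\xi_x\le q(x)$. If $x$ has epoch $s$, then the literal $x$ is *low* if $\xi_x\le(1+\theta_s)/2$, and $\neg x$ is *low* if $\xi_x>(1-\theta_s)/2$.

A literal $\ell$ of epoch $s$ is therefore low with probability $(1+\theta_s)/2$. Since $q(x)+q(\neg x)=1$,
$$\text{if $\ell$ is made false and }q(\ell)\le(1+\theta_s)/2\text{, then $\ell$ is low.}\tag{3}$$

A *type* is a pair $(s,j)$ with $s_0<s\le k$ and $0\le j<k$. For each type, let
$$u_{s,j}=\Lambda\sum_{i=0}^{j}\binom{k-1}{i}\Bigl(\frac{2s}k\Bigr)^{i}\Bigl(1+\frac{A-s}k\Bigr)^{k-1-i},\qquad N_{s,j}=\begin{cases}1&\text{if }j\le s/10,\\ \lceil3u_{s,j}+(4/3)^j\rceil&\text{otherwise.}\end{cases}$$
Informally, $u_{s,j}$ bounds the expected number of clauses containing a given literal that are unsatisfied in epoch $s$ and have at most $j$ other free good slots. A literal becomes bad when the actual number is too large.

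**Definition 10 (exposed, bad, reason).** Let $B$ be a set of literals and let $e$ be a slot of $\Phi$. Consider the other slots in its clause that hold literals outside $B$. We say that $e$ is *$(s,j)$-exposed relative to $B$* if at most $j$ of these have epoch less than $s$, and all those with epoch greater than $s$ hold low literals.

Start with $B=\emptyset$ and repeat the following while possible, breaking ties in a fixed way. Find a literal $\ell\notin B$, a type $(s,j)$ with $s$ at least the epoch of $\ell$, and $N_{s,j}$ slots that hold $\neg\ell$ and are $(s,j)$-exposed relative to $B$. Then add $\ell$ to $B$.

The type and these slots form the *reason* of $\ell$. The literals that were already in $B$ and are held by the other slots of these clauses are the *parents* of $\ell$. The literals in the final set $B$ are *bad*, and the rest are *good*.

The bad set is determined by the formula and the labels, without reference to any message. Nevertheless it controls all the messages.

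**Proposition 11.** *Assume (2). For every formula and every choice of labels:*

1. *At a step in epoch $s>s_0$, every message $F_i(e)$ of a slot holding a good literal is at most $(1+\theta_s)/2$. So is $q(\ell)$ for every unassigned good literal $\ell$.*
2. *Every literal that BPGD makes false is bad or low.*

### 2.3 Counting active chains

By Proposition 11, the slots of an active chain can be accounted for by labels and by reasons of bad literals. Following the reasons gives a tree-like structure, and a first-moment calculation shows that few such structures exist.

**Lemma 12.** *Assume (2). With probability at least $1-8\Gamma\Lambda-o(1)$, no closed chain and no open chain with $L$ clauses is active at any step.*

## 3 Paper outline

Section 4 proves Lemma 8, and Section 5 proves Proposition 11. In Section 6 we introduce diagrams and prove Lemma 12. Section 7 deduces Theorems 1 and 5. In Section 8 we adapt the argument to arbitrary selection rules and prove Theorem 3.

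## 4 From contradictions to chains

We first check that belief propagation respects implications of small depth.

**Lemma 13.** *In a consistent formula, every literal $\ell$ that is implied with depth at most $\omega$ has $q(\ell)=0$.*

*Proof.* With or without rounding, $\varphi(S,U)=1$ exactly when $U=0<S$. Also, $\eta_i(e)=1$ exactly when all other slots in the clause of $e$ have $F_i=1$. By induction on $i$, it follows that $P_i(\ell)=0$ only if $\ell$ is implied. By consistency, $P_i(\ell)$ and $P_i(\neg\ell)$ are never both zero.

We claim that $P_i(\ell)=0$ whenever $\ell$ has depth at most $i+1$. Take a slot $e$ that witnesses this depth. If $i=0$, then $e$ is the only slot of its clause. If $i\ge1$, then every other slot of the clause holds some $\neg\ell'$ with $\ell'$ of depth at most $i$. By induction $P_{i-1}(\ell')=0<P_{i-1}(\neg\ell')$, so that slot has $F_i=1$. In both cases $\eta_i(e)=1$, which proves the claim.

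Hence $P_\omega(\ell)=0<P_\omega(\neg\ell)$, and $q(\ell)=0$. ∎

*Proof of Lemma 8.* Suppose that BPGD fails and that no open chain with $L$ clauses is ever active. The formula $\Phi_0$ has no unit clauses, so it is consistent, whereas $\Phi_n$ has an empty clause. Let $t$ be the first step for which $\Phi_t$ is inconsistent. Let $\ell_0$ be the literal made true at step $t$, and let $I$ be the set of literals implied in $\Phi_{t-1}$.

Every literal in $I$ has depth at most $L$. Indeed, a literal of depth exactly $d+1\ge2$ is implied by a clause containing the negation of a literal of depth exactly $d$. A literal of depth greater than $L$ would thus give literals of depths $L+1,\dots,1$, joined by $L$ clauses. Consistency makes their variables distinct. It also makes the clauses distinct, since in each clause the implied literal is the only one whose negation is not implied. This would be an open chain active at step $t-1$.

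Lemma 13 now gives $\neg\ell_0\notin I$. We also have the following property.

$(*)$ A clause of $\Phi_{t-1}$ that contains no literal of $I$ has at least two slots whose variables do not occur in $I$.

To see this, note that a clause with exactly one such slot would imply the literal of that slot. A clause with no such slot would be empty, or would imply a literal whose negation is in $I$.

Start with $J=I\cup\{\ell_0\}$, and write $\neg J$ for the set of negations of members of $J$. While some clause of $\Phi_{t-1}$ contains no literal of $J$ and has exactly one slot outside $\neg J$, add the literal of that slot to $J$. Stop if some clause $b$ has all its slots in $\neg J$.

The set $J$ never contains complementary literals. A clause that implies a member of $J\setminus\{\ell_0\}$ therefore does not contain $\ell_0$, and it survives in $\Phi_t$. By induction, every member of $J\setminus\{\ell_0\}$ is implied in $\Phi_t$. So all literals in $\neg J$ are doomed after step $t$.

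The process must stop at such a clause $b$. Otherwise $\Phi_t$ would have no empty clause, and induction on depth would put all its implied literals in $J$. Then $\Phi_t$ would be consistent.

By $(*)$, the clause used to add a literal to $J$ has another slot that holds the negation of an earlier member of $J\setminus I$. Choosing one such slot for each added literal makes $J\setminus I$ a tree rooted at $\ell_0$, whose edges are distinct clauses other than $b$. By $(*)$ again, $b$ has two slots that hold negations of members of this tree, possibly of the same member. The tree path between these members, together with $b$, is a closed chain.

Its link variables are unassigned before step $t$. Each of its non-link slots either was already false or holds a literal in $\neg J$. Hence the chain is active at step $t$. ∎

## 5 The messages of good literals

In this section we prove Proposition 11. The following inequality takes the place of the local lemma bound on marginals in [4]. It holds at every iteration, whether or not the messages converge.

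**Lemma 14.** *Let $Z=\sum_{e'\text{ holds }\neg\ell}\eta_i(e')$, and suppose that $Z\le1/2$. Then $F_{i+1}(e)\le(1+Z)/2$ for every slot $e$ holding $\ell$. If $2Z<\varepsilon$, then $F_{i+1}(e)\le1/2$. For $i=\omega$, the same bounds hold for $q(\ell)$.*

*Proof.* In each case we evaluate $\varphi(S,U)$ with $S\le1$ and $U=P_i(\neg\ell)\ge1-Z$. Hence
$$\varphi(S,U)\le\frac1{2-Z}\le\frac{1+Z}2,\qquad \log\frac SU\le-\log(1-Z)\le2Z.$$
Rounding moves the value towards $1/2$, and gives at most $1/2$ when $\log(S/U)<\varepsilon$. ∎

We also need a bound on the numbers $u_{s,j}$. For $0<y<1$, exchanging the order of summation and using the binomial theorem gives
$$\sum_{j=0}^{k-1}u_{s,j}\,y^j\le\frac{\Lambda}{1-y}\Bigl(1+\frac{A+(2y-1)s}{k}\Bigr)^{k-1}\le\frac{\Gamma\Lambda}{1-y}\,e^{(2y-1)s}.\tag{4}$$
The last step uses $(1+a/k)^{k-r}\le e^{a+r}$, which holds for $a\ge-k$ and $r\in\{1,2\}$.

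*Proof of Proposition 11.* We use induction on the step $t$. Let $s$ be the epoch of $x_t$. If $s\le s_0$, then both literals of $x_t$ are low and there is nothing to prove.

Suppose that $s>s_0$, and put $y=(1+\theta_s)/2\le3/5$. We prove item 1 by a second induction, on the iteration $i$. It holds for $i=0$.

Let $\ell$ be an unassigned good literal, so its epoch is at most $s$. Consider a slot $e'$ of $\Phi_{t-1}$ that holds $\neg\ell$. Let $j$ be the number of other slots in its clause that hold good literals of epoch less than $s$. These slots are all unassigned, so $\eta_i(e')\le y^j$.

The slots of the original clause with epoch greater than $s$ have all been made false. By item 2 for the earlier steps, they hold bad or low literals. Hence $e'$ is $(s,j)$-exposed relative to the final set $B$.

Since $\ell$ is good, fewer than $N_{s,j}$ slots holding $\neg\ell$ are $(s,j)$-exposed. In particular, there are none with $j\le s/10$. By (4), (2) and $\theta_ss\le1$, the sum $Z$ of Lemma 14 satisfies
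$$Z\le\sum_{s/10<j<k}y^j\bigl(3u_{s,j}+(4/3)^j\bigr)\le21\,\Gamma\Lambda+5e^{-s/50}\le\frac\varepsilon8+\frac1{8k}+5e^{-s/50}\le\frac12 .$$

If $2Z<\varepsilon$, then Lemma 14 bounds the next message by $1/2$. Otherwise $\varepsilon/8\le Z/4$, so
$$Z\le\frac43\Bigl(\frac1{8k}+5e^{-s/50}\Bigr)\le\theta_s,$$
and Lemma 14 bounds the next message by $y$. The same argument applies to $q(\ell)$. This proves item 1, and item 2 for step $t$ follows from (3). ∎

**Corollary 15.** *Let $x_t$ have epoch $s$. Every good literal that is doomed after step $t$ has epoch at most $s_0$, or has epoch $s$, or is low and has epoch greater than $s$.*

*Proof.* A false literal has epoch at least $s$, and Proposition 11 applies to it. An unassigned literal has epoch at most $s$. It therefore suffices to show that, when $s>s_0$, every unassigned doomed literal $\ell$ is bad.

We use induction on the depth of $\neg\ell$. In a clause witnessing this depth, every other slot is either false or, by induction, holds a bad literal. So the slot holding $\neg\ell$ is $(s,0)$-exposed relative to $B$. As $N_{s,0}=1$, the literal $\ell$ is bad. ∎

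## 6 Analysis of the bad literals and active chains

In this section we prove Lemma 12. Section 6.1 arranges reasons into a tree, Section 6.2 bounds the expected number of such trees, and Section 6.3 completes the proof.

### 6.1 Exploring the reasons

Call a set of bad literals *ancestral* if it contains the parents of all its members. For a bad literal $\ell$, let $D(\ell)$ be the smallest ancestral set containing $\ell$. Let $\mathcal C(\ell)$ be the set of clauses that occur in the reasons of the members of $D(\ell)$.

An *exploration* starts from a *core* and an ancestral set $D$, in one of two ways.

- The core is a single artificial *root slot*, which belongs to no clause and holds a bad literal $\ell$. In this case $D=D(\ell)$.
- The core is a chain that is active at a step in epoch $s$. In this case $D$ is the union of the sets $D(\ell)$ over the bad literals $\ell$ in its non-link slots.

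We keep a list of clauses, which initially contains those of the core. Each clause added later has one *pivot* slot. The root slot, and the slots of listed clauses that are neither links nor pivots, are called *ordinary*.

While some ordinary slot $e$ holds a literal $\ell\in D$ whose variable has not been expanded, we *expand* that variable at $e$. To do so, go through the slots in the reason of $\ell$. Whenever such a slot lies in an unlisted clause, list that clause and make the slot its pivot. The new clauses form the *first bundle* at $e$, which has the type of the reason. If $\neg\ell\in D$, then do the same for $\neg\ell$, obtaining the *second bundle* at $e$.

When the exploration ends, an ordinary slot is *tangled* if its variable also occurs in another ordinary slot or in a link slot. An untangled ordinary slot is a *host* if it holds a literal of $D$, and a *leaf* otherwise.

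**Lemma 16.** *Every exploration has the following properties.*

1. *Bundles are attached only to hosts and tangled slots. If such a slot holds $\ell$, then the pivots of its first bundle hold $\neg\ell$, and those of its second bundle hold $\ell$.*
2. *A host has a first bundle. If its type is $(s,j)$, then it has $N_{s,j}$ clauses and the host has epoch at most $s$. A second bundle of type $(s',j')$ at a host has $N_{s',j'}$ or $N_{s',j'}-1$ clauses.*
3. *In a clause of a bundle of type $(s,j)$, at most $j$ leaves have epoch less than $s$, and all leaves of epoch greater than $s$ are low.*
4. *Each leaf of a chain clause satisfies one of the three alternatives in Corollary 15.*
5. *Leaves and hosts have pairwise distinct variables. Each tangled slot shares its variable with another tangled slot or with a link slot.*

*Moreover, the exploration from a root slot holding $\ell$ lists exactly the clauses of $\mathcal C(\ell)$.*

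*Proof.* Items 1 and 5 follow from the definitions.

For item 2, let $e$ be a host holding $\ell$. It is the only ordinary or link slot on its variable, so the variable is expanded at $e$. Suppose that, during this expansion, we consider a slot $e'$ whose clause is already listed. Pivots on this variable are created only in this expansion, and no slot is considered twice, so $e'$ is not a pivot. Hence $e'=e$. This is impossible for the first bundle, whose slots hold $\neg\ell$, and it happens at most once for the second.

For item 3, the pivot was exposed relative to the set $B$ at the time when the corresponding literal became bad. The members of that set held by the other slots of the clause are parents, so they lie in $D$. The leaves therefore hold literals outside that set, and item 3 follows from Definition 10.

For item 4, a leaf of a chain clause holds a good doomed literal, so Corollary 15 applies.

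Finally, consider an exploration from a root slot. It lists only clauses of $\mathcal C(\ell)$. Suppose that the variable of some $\ell'\in D(\ell)$ has been expanded. Then all clauses in the reason of $\ell'$ are listed, so each parent of $\ell'$ is held by an ordinary slot or by a pivot. In either case the variable of that parent is expanded by the end. Starting from $\ell$, we conclude that all variables in $D(\ell)$ are expanded and that all of $\mathcal C(\ell)$ is listed. ∎

### 6.2 Diagrams and their weights

We next discard the names of the clauses and variables.

**Definition 17 (diagram, realisation).** A *diagram* records the following data from an exploration:

- the shape of the core, which for a chain includes its length, its epoch, the positions of its link slots, and whether it is open or closed;
- which ordinary slots are leaves, hosts and tangled;
- the types and sizes of the non-empty bundles at each slot, as permitted by items 1 and 2 of Lemma 16;
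- the position of the pivot in each bundle clause.

A *realisation* assigns distinct clauses of $\Phi$ to the clauses of the diagram, with increasing indices within each bundle. It also specifies either the root literal, or link variables that have epoch at most that of the chain and occupy the link slots. Items 1–5 of Lemma 16 are required to hold.

The *weight* $\operatorname{wt}(T)$ of a diagram $T$ is the product of the following factors.

| Part of the diagram | Factor |
|---|---|
| root slot | $2n$ |
| link variable of a chain of epoch $s$ | $sn/k$ |
| chain clause | $m/n^2$ |
| bundle with $M$ clauses | $(m/2n)^M/M!$ |
| host whose first bundle has type $(s,j)$ | $s/k$ |
| tangled slot | $n^{-1/3}$ |
| the leaves of one clause | the probability that independent uniform literals, with independent labels, satisfy item 3 or 4 as appropriate |

**Lemma 18.** *If $T$ has at most $\log^3n$ slots, then its expected number of realisations is at most $\operatorname{wt}(T)$.*

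*Proof.* Choose the link variables and the clause indices. There are at most $m$ choices for a chain clause and at most $m^M/M!$ for a bundle. Regard the root literal as uniformly random, at the cost of a factor $2n$.

All slots now hold independent uniform literals. A link slot has its prescribed variable with probability $1/n$. Given the ordinary slots, a pivot has its prescribed literal with probability $1/(2n)$.

Suppose that there are $r$ tangled slots, and scan them in order. By item 5, at least $r/2$ of them repeat a link variable or the variable of an earlier tangled slot. This has probability at most
$$2^r\bigl(\log^3n/n\bigr)^{r/2}\le n^{-r/3}.$$

The conditions on leaves and hosts concern different slots. These slots must have distinct variables, so their labels are independent. The probability that all these conditions hold is thus at most the product of the corresponding factors. ∎

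To bound the tail of large diagrams, we use the *inflated weight*. This is the weight multiplied by $e^2$ for every clause.

We need one numerical estimate. Let $N=\lceil3u+g\rceil$, and let $M\in\{N-1,N\}$ with $M\ge1$. Since $(2u)^{M-1}/(M-1)!\le e^{2u}$ and $e^2<8$,
$$\frac{u^M}{M!}\le u\,2^{-(M-1)}e^{2u}\le4u\,2^{-g}.\tag{5}$$

**Lemma 19.** *Assume (2).*

1. *The total inflated weight of all ways to make a given ordinary slot a host or tangled, including everything attached below it, is at most $1/k$.*
2. *The total inflated weight of a clause in a chain of epoch $s$, including one link variable and everything attached below the clause, is at most $z_s=4\Gamma\Lambda se^{-s}$.*

*Proof.* We prove item 1 for structures with at most $h$ levels of bundles, by induction on $h$. For $h=0$, the only structure is a tangled slot, of weight $n^{-1/3}$.

For the inductive step, a uniform literal has any given epoch with probability at most $1/k+1/n$. Consider an ordinary slot that is a host, or is tangled, or is a leaf satisfying one of the alternatives in Corollary 15. Its total inflated weight is at most
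$$\frac1k+\frac{s_0}k+\frac1k+\sum_{s'>s}\frac{1+\theta_{s'}}{2k}+o(1)\le\pi_s:=\frac12\Bigl(1+\frac{A-s}k\Bigr).$$

In a bundle clause of type $(s,j)$, at most $j$ ordinary slots are leaves of epoch less than $s$, and each of these contributes at most $s/k$. Every other ordinary slot contributes at most $\pi_s$. Summing also over the position of the pivot, the clause has total inflated weight at most
$$e^2\,\frac{km}{2n}\sum_{i=0}^j\binom{k-1}i\Bigl(\frac sk\Bigr)^i\pi_s^{\,k-1-i}\le u_{s,j}.$$
A bundle of this type with $M$ clauses therefore contributes at most $u_{s,j}^M/M!$.

Let $w_s$ be the sum of these bounds over $j$ and over the positive $M\in\{N_{s,j}-1,N_{s,j}\}$. By (5),
$$w_s\le\sum_{j\le s/10}u_{s,j}+8\sum_{j>s/10}u_{s,j}\,2^{-(4/3)^j}.$$
By (4) with $y=1/4$, the first sum is at most $\frac43\Gamma\Lambda\,4^{s/10}e^{-s/2}\le\frac43\Gamma\Lambda e^{-s/3}$. By (4) with $y=1/2$, we have $u_{s,j}\le2\Gamma\Lambda2^j$, so (1) bounds the second term by $\frac23\Gamma\Lambda e^{-s/3}$. Hence $w_s\le2\Gamma\Lambda e^{-s/3}$.

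A host has a first bundle and possibly a second. Its total inflated weight is at most
$$\Bigl(\sum_s\frac sk\,w_s\Bigr)\Bigl(1+\sum_sw_s\Bigr)\le\frac{18\,\Gamma\Lambda}k\,(1+6\Gamma\Lambda)\le\frac1{2k}.$$
A tangled slot has at most two bundles, of any types and sizes. Its total inflated weight is at most
$$n^{-1/3}\Bigl(1+\sum_{s,j}e^{u_{s,j}}\Bigr)^2=o(1),$$
uniformly in $h$. This completes the induction.

For item 2, there are at most $k^2$ choices for the positions of the two link slots. The total is therefore at most
$$e^2\,\frac{k^2m}{n^2}\cdot\frac{sn}k\cdot\pi_s^{\,k-2}\le4\Lambda s\,e^{A+2-s}=z_s.\qquad∎$$

### 6.3 Proof of Lemma 12

We first show that, w.h.p., $|\mathcal C(\ell)|\le L$ for every bad literal $\ell$. If this fails, let $\ell$ be the first literal added to $B$ with $|\mathcal C(\ell)|>L$. Put $N=\max_{s,j}N_{s,j}$, which does not depend on $n$. The literal $\ell$ has at most $kN$ parents, so
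$$L<|\mathcal C(\ell)|\le N(1+kL).$$
By Lemma 16, the exploration from $\ell$ realises a diagram with more than $L$ clauses and $O(\log n)$ slots. By Lemmas 18 and 19, this has probability at most $2n\,e^{-2L}=o(1)$.

Now suppose that all the sets $\mathcal C(\ell)$ have size at most $L$. An active closed chain with more than $L$ clauses contains an active open chain with $L$ clauses. So we need only consider chains with at most $L$ clauses. The exploration from such a chain lists at most $L+kL^2$ clauses, and Lemma 18 applies to its diagram.

Note that $z_s\le1/2$. An open chain has one more link variable than it has clauses. The diagrams whose core is an open chain with $L$ clauses thus have total weight at most
$$\sum_{s=1}^kn\,z_s^L\,e^{-2L}=o(1).$$
The diagrams whose core is a closed chain have total weight at most
$$\sum_{s=1}^k\sum_{r\ge1}z_s^r\le8\Gamma\Lambda\sum_{s\ge1}se^{-s}\le8\Gamma\Lambda.$$
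The lemma follows from Markov's inequality. ∎

## 7 Proof of Theorems 1 and 5

Let $c=1/(200e^2\Gamma)$. Then $\alpha\le c(\varepsilon+1/k)2^k/k$ is equivalent to (2). By Lemmas 8 and 12, BPGD fails with probability at most
$$8\Gamma\Lambda+o(1)\le(\varepsilon+1/k)/25+o(1).$$
This proves Theorem 5. Theorem 1 is the case $\varepsilon=0$. ∎

## 8 Proof of Theorem 3

With an arbitrary selection rule there are no epochs. We keep the structure of the argument and change the definition of exposure. Let $\varepsilon=0$, and assume that $\Lambda\le c'/k^2$ for a sufficiently small absolute constant $c'$. This is the density condition of Theorem 3.

**Labels and bad literals.** Let $p=(1+1/k)/2\le2/3$. Define low literals as in Definition 9, with $1/k$ in place of $\theta_s$ for every variable. Each literal is then low with probability $p$.

A type is now an integer $j$ with $0\le j<k$, and every type is available to every literal. Order the slots of each clause by the step at which their variables are assigned, breaking ties by position. A slot is *$j$-exposed relative to $B$* if, among the other slots of its clause that hold literals outside $B$, all but possibly the last $j$ hold low literals.

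Let $j_0$ be the least integer with $p^{j_0}\le1/(18k)$. Then $j_0\ge1$ and $p^{-j_0}\le36k$. Set
$$u_j=e^3\Lambda p^{-j},\qquad N_j=\begin{cases}1&\text{if }j<j_0,\\ \lceil3u_j+(4/3)^{j-j_0}\rceil&\text{otherwise.}\end{cases}$$
Define bad literals, reasons and parents by the process in Definition 10. The bad set now depends on the entire run. This causes no difficulty in the next argument, which is deterministic.

**Messages.** We claim that all messages and estimates of good literals are at most $p$, and that every literal made false is bad or low. We use the same double induction as in Proposition 11.

Suppose that a slot $e'$ of the current formula has exactly $j$ other unassigned good slots in its clause. Then $\eta_i(e')\le p^j$. The assigned good slots of the original clause are false, and hence low, so $e'$ is $j$-exposed. For a good literal, the sum in Lemma 14 therefore satisfies
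$$Z\le\sum_{j_0\le j<k}p^j\bigl(3u_j+(4/3)^{j-j_0}\bigr)\le3e^3\Lambda k+9p^{j_0}\le\frac1k.$$
Lemma 14 and (3) complete the induction.

Since $N_0=1$, induction on depth shows, as in Corollary 15, that every unassigned doomed literal is bad. So every good doomed literal is low.

**Diagrams.** Explore the reasons exactly as in Section 6.1. The proof of Lemma 16 is unchanged, with the epoch conditions removed and with items 3 and 4 replaced as follows.

- In a bundle clause of type $j$, all leaves except possibly the last $j$ are low.
- In a chain clause, all leaves are low. We regard such a clause as having type $0$.

In the weight of a diagram, a link variable now contributes $n$ and a host contributes $1$. A clause of type $j$ with $a$ leaves contributes $p^{a-j}$ for those leaves.

To verify Lemma 18 for these weights, fix $\Phi$ and a candidate realisation whose leaves have distinct variables. Call a leaf *tested* if it is not among the last $j$ leaves of its clause to be assigned, where $j$ is the type of the clause. When a variable is selected, we know whether it is a tested leaf before looking at its label. That label is independent of the run so far.

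Each tested leaf is thus low with conditional probability $p$, and a clause with $a$ leaves has at least $a-j$ tested ones. Given $\Phi$, all leaf conditions hold with probability at most the product of the factors $p^{a-j}$. The other factors concern only $\Phi$ and are bounded as before.

**Summation.** We repeat the induction of Lemma 19. If hosts and tangled slots contribute at most $1/k$, then a bundle clause of type $j$ has total inflated weight at most
$$e^2\,\frac{km}{2n}\,p^{-j}\Bigl(p+\frac1k\Bigr)^{k-1}\le\Lambda p^{-j}\Bigl(1+\frac3k\Bigr)^{k-1}\le u_j.$$
By (5), the non-empty bundles permitted at a host have total inflated weight at most
$$w=\sum_{j<j_0}u_j+8\sum_{i\ge0}u_{j_0+i}\,2^{-(4/3)^i}\le36e^3\Lambda k\Bigl(2+8\sum_{i\ge0}2^{\,i-(4/3)^i}\Bigr).$$
For small $c'$, this gives $w\le1/(4k)$. Hosts and tangled slots then contribute at most $w(1+w)+o(1)\le1/k$, which closes the induction.

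A chain clause, together with one link variable, has total inflated weight at most
$$z=e^2k^2\alpha\Bigl(p+\frac1k\Bigr)^{k-2}\le4e^3k\Lambda\le\frac{4e^3c'}k.$$
The argument of Section 6.3 now applies with $z$ in place of $z_s$ and with no sum over epochs. The probability that some closed chain, or some open chain with $L$ clauses, is ever active is at most $2z+o(1)$. For small $c'$ and large $n$, this is less than $1/k$. Lemma 8 completes the proof. ∎

**Remark 20.** In [7], the $k$ variables of a clause are required to be distinct. This multiplies the probability of an event concerning $r$ given clauses by at most $(1-k^2/n)^{-r}$, which is $1+o(1)$ for $r\le\log^3n$. The distribution of $\Phi$ enters our proofs only through Lemma 18 and its analogue in Section 8, so all three theorems also hold in that model.
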